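\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{ques}{Question}

\newcommand{\Mb}{\overline{M}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\cP}{\mathcal P}

\title[The degree bound for root stacks]{A short proof of the degree bound for orbifold Gromov--Witten invariants of root stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tseng and You \cite{TY} proved that the normalized genus $g>0$ invariants of an $r$-th root stack have degree at most $2g-1$ as polynomials in $r$. We prove this by a single induction, which treats small and large ages together and gives the polynomiality as well.
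\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $X_{D,r}$ be the $r$-th root stack of a smooth complex projective variety $X$ along a smooth divisor $D$. For large $r$, its normalized genus zero invariants do not depend on $r$. This is due to Abramovich--Cadman--Wise \cite{ACW} for small ages and to Fan--Wu--You \cite{FWY20} when large ages are allowed. In higher genus the invariants are polynomials in $r$, by Tseng--You \cite{TY20} and Fan--Wu--You \cite{FWY21} respectively.

The main theorem of \cite{TY} bounds the degree of these polynomials by $2g-1$. Crumplin \cite{Cr} has since interpreted this exponent through the components of a universal moduli space, and recovered the bound in genus one for small ages. Wang \cite{Wa} extends the genus one analysis to large ages. We know of no proof in all genera other than that of \cite{TY}.

Degeneration and localization reduce the bound to an estimate for certain Chern classes $c_i$ on spaces of genus $g$ maps to a root gerbe over $D$. For $i<g$, the estimate can be read off from Grothendieck--Riemann--Roch. Large ages bring in the classes with $i\geq g$, and there the same reasoning falls short by a factor $r^{i-g+1}$. This is the main difficulty.

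\begin{ques}
Can the estimate for $i\geq g$ be deduced directly from the one for $i<g$?
\end{ques}

We show that it can, using only the localization formula that is already needed for the reduction.

\subsection{Orbifold and relative invariants}
Our notation is that of \cite{TY}, and the foundations are in \cite{AGV}. Fix a genus $g$, a curve class $d$ on $X$, and nonzero integers $\vec k=(k_1,\dots,k_m)$ with sum $D\cdot d$, of which $m_-$ are negative. For $r>\max|k_i|$, let $\Mb_{g,\vec k,n,d}(X_{D,r})$ be the space of twisted stable maps with $m$ orbifold markings and $n$ interior markings. The $i$-th orbifold marking has the \emph{small age} $k_i/r$ if $k_i>0$, and the \emph{large age} $1+k_i/r$ if $k_i<0$.

Choose integers $a_i\geq0$, classes $\gamma_i\in H^*(D,\mathbb Q)$ for $i\leq m$, and classes $\gamma_i\in H^*(X,\mathbb Q)$ for $m<i\leq m+n$. With $\bar\psi_i$ pulled back from $\Mb_{g,m+n,d}(X)$, put
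\[
I(r)=r^{m_-}\int_{[\Mb_{g,\vec k,n,d}(X_{D,r})]^{\vir}}\ \prod_{i=1}^{m+n}\bar\psi_i^{a_i}\ev_i^*\gamma_i .
\]
By \cite[Theorem 3.5]{FWY21}, for large $r$ this is a polynomial whose constant term is the relative invariant of $(X,D)$ with contact orders $\vec k$. We use that theorem only to identify the constant in Corollary \ref{cor:const}.

\subsection{Main results}
The following statement contains \cite[Theorem 1.3]{TY}.

\begin{thm}\label{thm:main}
For all sufficiently large $r$, the function $I(r)$ is a polynomial in $r$. Its degree is at most $2g-1$ if $g>0$, and it is constant if $g=0$.
\end{thm}

Here is the idea. In the localization formula, all dependence on $r$ can be collected into one Laurent polynomial $V$ in the equivariant parameter $t$ at each vertex. The nonnegative powers of $t$ in $V$ involve only the $c_i$ with $i<g$. The negative powers need no estimate of their own, because
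\[
V+(\text{terms built from smaller vertices})
\]
is an equivariant push-forward and so has no pole at $t=0$. Induction finishes the argument.

For comparison, \cite{TY} first proves the theorem for small ages. To reach $i\geq g$, it follows \cite[Section 4]{FWY21}: the small-age argument is redone for cycles and for families of targets, transferred to equivariant Chow groups by approximating $B\mathbb C^*$, and then a localization residue is isolated on another moduli space. A further localization computation then treats large ages. Proposition \ref{prop:vertex} replaces this chain. The degree count by Ehrhart polynomials in \cite[Lemmas 2 and 3]{TY} is replaced by the boundedness of a polynomial on the unit cube.

We use no result of \cite{TY}. Our inputs are earlier results on which \cite{TY} also relies: the degeneration formula \cite{AF}, virtual localization \cite{GV,JPPZ20,FWY21}, and Chiodo's formula \cite{Ch} as extended and analyzed in \cite{JPPZ20}. The pole cancellation that we use is due to Janda--Pandharipande--Pixton--Zvonkine \cite{JPPZ17,JPPZ20}, who take its $t^{-1}r^0$ coefficient to compute double ramification cycles. Solving localization relations by induction is also a familiar device; see \cite{FP}. What we add is the observation that the whole polar part of their relation is a recursion whose coefficients do not depend on $r$.

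The two other results of \cite{TY}, Theorems 1.4 and 1.6 there, follow much as in that paper. In the first we make the hypothesis explicit.

\begin{cor}\label{cor:const}
Suppose that no map in $\Mb_{g,m+n,d}(X)$ sends a connected subcurve of positive arithmetic genus into $D$. Then $I(r)$ equals the relative invariant for large $r$.
\end{cor}

\begin{cor}\label{cor:coeff}
For $j>0$, the coefficient of $r^j$ in $I(r)$ is a linear combination of products of relative invariants of $(X,D)$ of genus less than $g-\lfloor j/2\rfloor$. Given $c_1(N_{D/X})$ and the restrictions of the insertions to $D$, the coefficients of this combination are determined by the absolute Gromov--Witten theory of $D$.
\end{cor}

\section{The degree bound}

Chow groups have rational coefficients, and $r$ is always large compared with the discrete data. Let $F(r)$ take values in a fixed $\mathbb Q$-vector space. We write $F\in\cP_g$ if $F$ agrees for large $r$ with a polynomial of degree at most $\max(0,2g-1)$. This bound is increasing and superadditive in $g$. Hence, for a multilinear map $\Phi$ independent of $r$,
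\begin{equation}\label{eq:mult}
F_j\in\cP_{g_j}\ \text{ and }\ g_1+\dots+g_q\leq g
\quad\Longrightarrow\quad \Phi(F_1,\dots,F_q)\in\cP_g .
\end{equation}

\subsection{The vertex series}
Let $L$ be a line bundle on $D$, and let $\mathcal D_r$ be the gerbe of its $r$-th roots. A \emph{type} is a triple $\theta=(g,\vec b,\beta)$, where $\beta$ is an effective or zero curve class on $D$ and $\vec b\in\mathbb Z^s$ satisfies
\begin{equation}\label{eq:balance}
b_1+\dots+b_s=\int_\beta c_1(L).
\end{equation}
The type is \emph{stable} if $\beta\neq0$ or $2g-2+s>0$.

For a stable type, let $\Mb_\theta(\mathcal D_r)$ be the space of twisted stable maps of genus $g$ and class $\beta$ for which the universal root $\mathcal L$ has age $b_j/r$ modulo $1$ at the $j$-th marking. Let $\pi$ be its universal curve and $\epsilon$ its projection to $\Mb_{g,s,\beta}(D)$. On the latter space put
\[
C_i(\theta)=\epsilon_*\bigl(c_i(-R\pi_*\mathcal L)\cap[\Mb_\theta(\mathcal D_r)]^{\vir}\bigr),
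\qquad
\xi_j=\ev_j^*c_1(L)+b_j\psi_j .
\]
We define the \emph{vertex series}
\begin{equation}\label{eq:V}
V_\theta=\prod_{j:\,b_j<0}\Bigl(1+\frac{\xi_j}{t}\Bigr)^{-1}\ \sum_{i\geq0}\Bigl(\frac tr\Bigr)^{g-1-i}C_i(\theta),
\end{equation}
expanded in powers of $t^{-1}$. For dimension reasons it lies in $A_*(\Mb_{g,s,\beta}(D))[t,t^{-1}]$, with exponents of $t$ in a finite range independent of $r$.

We quote two facts from the Grothendieck--Riemann--Roch calculation in \cite[Section 2.4 and Corollary 11]{JPPZ20}.\footnote{One may work with the root of $f^*L(-\sum b_jx_j)$ in place of $\mathcal L$. The two total Chern classes differ by the factor $\prod_{b_j<0}(1+\xi_j/r)$, which affects neither fact.}
\begin{enumerate}
\item[(a)] There are polynomials $Q_{G,i}$, independent of $r$ and with tautological classes as coefficients, such that
\[
C_i(\theta)=\sum_G r^{2g-1-h^1(G)}\sum_w Q_{G,i}\Bigl(\frac1r,\frac wr\Bigr).
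\]
Here $G$ runs over the finitely many stable graphs for $\Mb_{g,s,\beta}(D)$. The inner sum runs over the $r^{h^1(G)}$ weightings modulo $r$, which are certain functions $w$ from the half-edges of $G$ to $\{0,\dots,r-1\}$.
\item[(b)] The class $r^{2i-2g+1}C_i(\theta)$ is a polynomial in $r$ for large $r$.
\end{enumerate}

Write $[\ \cdot\ ]_{\geq0}$ and $[\ \cdot\ ]_{<0}$ for the parts of a Laurent polynomial with nonnegative and with negative powers of $t$.

\begin{lemma}\label{lem:regular}
For every stable type $\theta$ of genus $g$, we have $[V_\theta]_{\geq0}\in\cP_g$.
\end{lemma}

\begin{proof}
By \eqref{eq:V}, $[V_\theta]_{\geq0}$ is a linear expression, independent of $r$, in the classes $r^{i+1-g}C_i(\theta)$ with $i\leq g-1$. Each of these is $r^{g-i}$ times the class in (b), so it is a polynomial.

In (a), the arguments of $Q_{G,i}$ lie in $[0,1]$ and the inner sum has $r^{h^1(G)}$ terms. Thus $C_i(\theta)=O(r^{2g-1})$ in the finite-dimensional space spanned by the coefficients of the $Q_{G,i}$. Since $i+1-g\leq0$, the polynomial $r^{i+1-g}C_i(\theta)$ has degree at most $2g-1$.
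\end{proof}

\subsection{The localization formula}
Let $Y=\mathbb P(\mathcal O_D\oplus L)$, with sections $D_0$ and $D_\infty$, where $D_0$ has normal bundle $L$. Let $\mathbb C^*$ scale the fibers, with weight $t$ on this normal bundle.

Fix data $\Lambda=(g,\vec k,n,\vec\mu,d)$ for stable maps from connected curves to $Y_{D_0,r}$ relative to $D_\infty$. The vector $\vec k$ has sum $D_0\cdot d$ and prescribes ages as before. The vector $\vec\mu$ lists the contact orders of $l$ labeled relative markings. Let $\tau$ forget the orbifold structure and contract the expansions of the target, and consider the equivariant class
\[
Z_\Lambda=r^{m_-}\,\tau_*[\Mb_\Lambda(Y_{D_0,r},D_\infty)]^{\vir}\in A_*^{\mathbb C^*}\bigl(\Mb_{g,m+n+l,d}(Y)\bigr).
\]

The fixed loci are indexed by connected bipartite graphs $\Gamma$. An edge $e$ is a cover of a fiber, of degree $d_e$, totally ramified at both ends. The vertices over $0$ and over $\infty$ are the connected components of the parts of the curve lying over $D_0$ and over $D_\infty$. Each vertex $v$ carries a genus $g(v)$, a class $\beta(v)$ on $D$ and some markings, and
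\begin{equation}\label{eq:genus}
\sum_v g(v)+h^1(\Gamma)=g .
\end{equation}
If the target is not expanded, the vertices over $\infty$ are just the relative markings. If it is expanded, they together form a stable map to rubber, and we call $\Gamma$ \emph{expanded}.

For a vertex $v$ over $0$, let $\vec b(v)$ have an entry $k_i$ for each orbifold marking at $v$, an entry $0$ for each interior marking, and an entry $-d_e$ for each edge. The existence of the root gives \eqref{eq:balance} modulo $r$. Both sides are bounded independently of $r$, because the classes $\beta(v)$ are effective or zero, have a fixed sum, and determine $\sum d_e$. So for large $r$ equality holds, and $\theta(v)=(g(v),\vec b(v),\beta(v))$ is a type. The graphs therefore range over a finite set independent of $r$.

Let $S(\Gamma)$ be the set of vertices over $0$ whose type is stable. By \eqref{eq:balance}, any other vertex over $0$ is a marking with $k_i=d_e>0$ at the end of an edge $e$. In particular, all large-age markings lie on vertices in $S(\Gamma)$.

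We now state the localization formula; see \cite[Section 3]{JPPZ20}, and \cite[Section 3.4]{FWY21} for large ages. After inverting $t$,
\begin{equation}\label{eq:loc}
Z_\Lambda=r^{m_-}\sum_\Gamma\frac1{|\Aut\Gamma|}\,\iota_{\Gamma*}\Delta^!\Bigl(R_\Gamma\times\prod_{v\in S(\Gamma)}K_v\Bigr),
\end{equation}
with the following notation.
\begin{itemize}
\item Let $E(v)$ be the set of edges at $v$, and $m_-(v)$ the number of large-age markings at $v$. Put $\rho(v)=|E(v)|+m_-(v)$, the number of negative entries of $\vec b(v)$. By Riemann--Roch and \eqref{eq:balance}, $-R\pi_*\mathcal L$ has rank $g(v)-1+\rho(v)$. The vertex factor, pushed forward by $\epsilon$, is
\[
K_v=\prod_{e\in E(v)}\frac{r\,d_e}{t+\xi_e}\ \sum_{i\geq0}\Bigl(\frac tr\Bigr)^{g(v)-1+\rho(v)-i}C_i(\theta(v)).
\]
The product comes from smoothing the nodes, and the sum is the equivariant Euler class of $-R\pi_*\mathcal L$.
\item If $\Gamma$ is expanded, then $R_\Gamma=[\Mb^\sim_\Gamma]^{\vir}/(-t-\psi_\infty)$, where $\Mb^\sim_\Gamma$ is the space of rubber maps and $\psi_\infty$ is the target cotangent class at the end glued to $Y$. Otherwise $R_\Gamma=[D^l]/\prod_e d_e$.
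\item The Gysin map $\Delta^!$ requires the two ends of each edge at a vertex of $S(\Gamma)$ to lie over the same point of $D$. The map $\iota_\Gamma$ glues the pieces into a map to $Y$. It is defined on coarse moduli spaces, which suffices with rational coefficients.
\end{itemize}

\begin{lemma}\label{lem:loc}
The term of $\Gamma$ in $Z_\Lambda$ is a multilinear function, independent of $r$, of the series $V_{\theta(v)}$ with $v\in S(\Gamma)$.
\end{lemma}

\begin{proof}
None of $R_\Gamma$, $\Delta^!$ and $\iota_\Gamma$ depends on $r$. We have $m_-=\sum_{v\in S(\Gamma)}m_-(v)$, and comparison with \eqref{eq:V} gives
\begin{equation}\label{eq:KV}
r^{m_-(v)}K_v=\prod_{e\in E(v)}d_e\ \prod_{i\text{ at }v,\ k_i<0}(t+\xi_i)\cdot V_{\theta(v)}.
\end{equation}
Substituting this into \eqref{eq:loc} proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{prop}\label{prop:vertex}
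For every stable type $\theta$ of genus $g$, we have $V_\theta\in\cP_g$.
\end{prop}

\begin{proof}
Fix an ample divisor $H$ on $D$. For $\theta=(g,\vec b,\beta)$ with $\vec b\in\mathbb Z^s$, we use induction on the positive integer
\[
|\theta|=2g-2+s+3H\cdot\beta .
\]

Choose $\Lambda$ of genus $g$ as follows. The $j$-th marking is an orbifold marking of age $b_j/r$ if $b_j>0$, an interior marking if $b_j=0$, and a \emph{relative} marking of contact order $-b_j$ if $b_j<0$. The curve class is $\beta$, placed in $D_0$, plus $\sum_{b_j<0}|b_j|$ fibers. By \eqref{eq:balance} it has the required intersection number with $D_0$.

Let $p\colon\Mb_{g,s,d}(Y)\to\Mb_{g,s,\beta}(D)$ be induced by $Y\to D$. It is proper, and it is equivariant for the trivial action on its target. Hence $p_*Z_\Lambda$ is a polynomial in $t$.

Exactly one graph for $\Lambda$ is not expanded. Indeed, such a graph has one edge for each relative marking, so by connectedness it has a single vertex over $0$, whose type is $\theta$. It has no automorphisms, and the factors $d_e$ in \eqref{eq:KV} cancel those in $R_\Gamma$. Its contribution to $p_*Z_\Lambda$ is therefore $V_\theta$. If $W_\theta$ denotes the total contribution of the expanded graphs, we obtain
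\begin{equation}\label{eq:rec}
[V_\theta]_{<0}=-[W_\theta]_{<0}.
\end{equation}

We claim that $|\theta(v)|<|\theta|$ whenever $\Gamma$ is expanded and $v\in S(\Gamma)$. For any vertex $u$ of such a graph, put $|u|=2g(u)-2+s(u)+3H\cdot\beta(u)$, where $s(u)$ counts the edges and markings at $u$. By \eqref{eq:genus}, $\sum_u|u|=|\theta|$. Every vertex meets an edge, so $|u|>0$ unless $g(u)=0$ and $\beta(u)=0$. In that case the edge degrees at $u$ must be balanced by an orbifold or relative marking, so $s(u)\geq2$. Thus $|u|\geq0$ for all $u$. A vertex over $\infty$ with $|u|=0$ is a trivial cylinder, that is, a genus zero cover of a fiber, totally ramified at both ends and with no interior marking. A stable rubber map cannot consist only of trivial cylinders. So $|u|>0$ for some $u$ over $\infty$, which proves the claim.

By induction, every series $V_{\theta(v)}$ occurring in $W_\theta$ lies in $\cP_{g(v)}$. Lemma \ref{lem:loc}, together with \eqref{eq:mult} and \eqref{eq:genus}, gives $W_\theta\in\cP_g$. Now \eqref{eq:rec} shows that $[V_\theta]_{<0}\in\cP_g$, and Lemma \ref{lem:regular} covers the rest of $V_\theta$.
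\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Lambda$ be arbitrary data of genus $h$, with large ages allowed. By Proposition \ref{prop:vertex}, Lemma \ref{lem:loc}, \eqref{eq:mult} and \eqref{eq:genus}, the localized class $Z_\Lambda$ lies in $\cP_h$. An invariant of $(Y_{D_0,r},D_\infty)$, normalized by $r^{m_-}$, is obtained by integrating a fixed equivariant lift of the insertions against $Z_\Lambda$ and taking the coefficient of $t^0$. So it also lies in $\cP_h$.

Now take $L=N_{D/X}$. Deformation to the normal cone of $D$, with the root taken along the strict transform of $D\times\mathbb A^1$, degenerates $X_{D,r}$ to the union of $X$ and $Y_{D_0,r}$, with $D$ glued to $D_\infty$. All orbifold markings specialize to $Y_{D_0,r}$. We apply the degeneration formula \cite[Theorem 0.4.1]{AF} and write disconnected invariants as products of connected ones. This gives a finite sum
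\begin{equation}\label{eq:deg}
I(r)=\sum c\cdot B\cdot J_1(r)\cdots J_q(r)
\end{equation}
over splittings of the discrete data and K\"unneth components of the diagonal of $D$. The index set and the rational numbers $c$ do not depend on $r$. The factor $B$ is a product of connected relative invariants of $(X,D)$, and $J_1,\dots,J_q$ are normalized connected invariants of $(Y_{D_0,r},D_\infty)$. In each term, the genera of all the connected pieces add up to at most $g$. Hence $I\in\cP_g$ by \eqref{eq:mult}.
\end{proof}

\begin{ex}
Let $D$ be a point and $\theta=(1,(0),0)$. Then $[V_\theta]_{\geq0}=r$, the degree of $\epsilon$. The only expanded graph places the whole curve in the rubber, whose virtual class pushes forward to $-\lambda_1$ on $\Mb_{1,1}$. So \eqref{eq:rec} gives $V_\theta=r-\lambda_1/t$, that is, $C_1(\theta)=-\lambda_1/r$. This can be checked directly: $R\pi_*\mathcal L$ vanishes except on the component of the trivial root, which has degree $1/r$ over $\Mb_{1,1}$.
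\end{ex}

\begin{rmk}
Multiplying $V_\theta$ by $\prod_{b_j<0}(1+\xi_j/t)$ shows that $r^{i+1-g}C_i(\theta)\in\cP_g$ for every $i$. This recovers \cite[Lemma 4]{TY} and the polynomiality in \cite[Corollary 4.2]{FWY21}.
\end{rmk}

\begin{rmk}
Fact (b), whose proof involves sums over lattice points, serves only to obtain polynomiality. Redefine $\cP_g$ as the class of functions that take values in a finite-dimensional subspace and are $O(r^{\max(0,2g-1)})$. The same proof then gives $I\in\cP_g$ without (b).
\end{rmk}

\subsection{Proof of Corollary \ref{cor:const}}

\begin{proof}
Substitute \eqref{eq:loc} into \eqref{eq:deg} and sum over the K\"unneth components. The term given by a splitting and a choice of graphs becomes an integral over the corresponding space of glued maps. Suppose that some vertex over $0$ has positive genus. Projecting a glued map to $X$ and stabilizing would give a stable map excluded by the hypothesis, so this space is empty. The remaining terms involve only vertex series of genus zero, which are constant in $r$ by Proposition \ref{prop:vertex}. Thus $I(r)$ equals its constant term, the relative invariant.
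\end{proof}

\section{The coefficients}

\begin{proof}[Proof of Corollary \ref{cor:coeff}]
Consider a term of \eqref{eq:deg}, and let $h$ be the sum of the genera of $J_1,\dots,J_q$. The term lies in $\cP_h$. It can therefore contribute to $r^j$, with $j>0$, only if $j\leq2h-1$, that is, if $h>\lfloor j/2\rfloor$. The factors of $B$ then have genus at most $g-h<g-\lfloor j/2\rfloor$.

By \eqref{eq:loc} and (a), each $J_i(r)$ is expressed through tautological integrals on spaces of stable maps to $D$ and rubber integrals with powers of $\psi_\infty$. The former reduce to descendant invariants of $D$ by the splitting axiom and by adding markings. The latter are determined by the descendant invariants of $D$ and by $c_1(L)$, through the rubber calculus and the reconstruction theorem for $\mathbb P^1$-bundles of \cite[Section 1]{MP}. These data therefore determine $J_i(r)$ for all large $r$, and hence its coefficients.
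\end{proof}

\end{document}
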